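\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[equation]{Claim}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\oV}{\overline{V}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\var}{\operatorname{Var}}

\title[Number variance for perturbations of the lattice]{Number variance for arbitrary independent perturbations of the lattice $\bZ^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

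\begin{document}

\begin{abstract}
Displace the points of $\bZ^d$ by i.i.d.\ random vectors. We find the variance of the number of points in a convex body of large inradius, up to an error that is small compared to the surface area. Nothing else is assumed about the body or the law of the displacements, and there is no averaging over translations. This answers a question of Cox. For dilates of a fixed body, the surface area law that Yakir proved for Gaussian displacements and positive curvature holds for every law exactly when the body has no facet with a rational normal. We also characterize the laws for which the result extends to sets of finite perimeter and, in the Gaussian case, all the windows that obey the surface area law.
\end{abstract}

\maketitle

\section{Introduction and the main results}

Fix $d\ge2$, and let $\xi'$ and $\xi_n$, $n\in\bZ^d$, be independent copies of a random vector $\xi$ in $\bR^d$. The subject of this paper is the perturbed lattice
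\[
W=\{n+\xi_n \mid n\in\bZ^d\}.
\]
The number of its points in a Borel set $A$, counted with multiplicity, has variance
\[
V(A)=\sum_{n\in\bZ^d}\bP(n+\xi\in A)\,\bP(n+\xi\notin A).
\]
D.~R.~Cox asked for the asymptotic behavior of $V(K)$ when $K$ is a large convex set, see \cite{GS}.

We write $|A|$ for the volume of $A$, $A_R=RA$ for its dilate, $\sigma$ for the $(d-1)$-dimensional Hausdorff measure and $\nu$ for the outer unit normal. As usual, $e(t)=e^{2\pi it}$. A convex body is a compact convex set with non-empty interior.

G\'acs and Sz\'asz \cite{GS} answered Cox's question with $V$ replaced by its average
\[
\oV(A)=\int_{[0,1]^d}V(A+x)\dd x .
\]
For dilates of a convex body the answer is
\begin{equation}\label{eq:GS}
\lim_{R\to\infty}\frac{\oV(K_R)}{R^{d-1}}=\int_{\partial K}\tau(\nu)\dd\sigma,
\qquad \tau(\nu)=\tfrac12\,\E|(\xi'-\xi)\cdot\nu| ,
\end{equation}
and the limit is finite exactly when $\E|\xi|<\infty$. Yakir \cite[Theorem~5]{Y} removed the averaging under two assumptions: $\xi$ has the Gaussian density $\phi_a(x)=(a\pi)^{-d/2}e^{-|x|^2/a}$, for which $\tau\equiv\sqrt{a/2\pi}$, and $\partial K$ is smooth with nowhere vanishing Gaussian curvature. In that case,
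\begin{equation}\label{eq:law}
\lim_{R\to\infty}\frac{V(K_R)}{R^{d-1}}=\int_{\partial K}\tau(\nu)\dd\sigma .
\end{equation}
We will drop both assumptions, and also the restriction to dilates of one body.

\subsection{Convex bodies}
Let $\cP$ be the set of primitive vectors of $\bZ^d$. The unit vectors $\nu_m=m/|m|$, $m\in\cP$, are called \emph{rational}, and all other unit vectors are \emph{irrational}. With $\{\cdot\}$ denoting the fractional part, put
\[
\Delta_m(t)=\frac1{|m|}\,\E\Big[\big(\{t-m\cdot\xi'\}-\{t-m\cdot\xi\}\big)\one_{m\cdot\xi<m\cdot\xi'}\Big].
\]
This function is $1$-periodic, has mean zero, and satisfies $|\Delta_m|\le1/|m|$. For $M\ge1$ let
\[
\cP_M=\{m\in\cP: |m|\le M\},\qquad \chi_{m,M}(\nu)=\big(1-2M^2|\nu-\nu_m|\big)_+ .
\]
Distinct $m,m'\in\cP_M$ satisfy $|\nu_m-\nu_{m'}|\ge M^{-2}$. So, for each $\nu$, at most one of the numbers $\chi_{m,M}(\nu)$, $m\in\cP_M$, is non-zero.

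\begin{theorem}\label{thm:main}
There is a constant $C$, depending only on $d$, such that for every random vector $\xi$, every $M\ge1$ and every convex body $K$ containing a ball of radius $M^{11}$,
\[
\bigg|V(K)-\oV(K)-\sum_{m\in\cP_M}\int_{\partial K}\chi_{m,M}(\nu(y))\,\Delta_m(m\cdot y)\dd\sigma(y)\bigg|
\le C\sigma(\partial K)\Big(\frac1M+\bP(|\xi|>M)\Big).
\]
\end{theorem}

The law of $\xi$ may have atoms and need not have any moments. If it has a moment of some positive order, the error saves a power of the inradius. We have not tried to optimize the exponent $11$.

For dilates, only the exactly rational normals survive. Define
\[
\Delta(y,\nu)=\begin{cases}\Delta_m(m\cdot y),&\nu=\nu_m,\ m\in\cP,\\ 0,&\nu\text{ irrational}.\end{cases}
\]
A \emph{rational facet} of $K$ is a $(d-1)$-dimensional face with a rational normal.

\begin{theorem}\label{thm:dilates}
For every $\xi$ and every convex body $K$, as $R\to\infty$ and uniformly in $x\in\bR^d$,
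\begin{equation}\label{eq:expansion}
V(K_R+x)=\oV(K_R)+R^{d-1}\int_{\partial K}\Delta(Ry+x,\nu(y))\dd\sigma(y)+o(R^{d-1}).
\end{equation}
If $K$ has no rational facet, then \eqref{eq:law} holds for every $\xi$. If $K$ has a rational facet, then \eqref{eq:law} fails for each of the Gaussian densities $\phi_a$.
\end{theorem}

Thus \eqref{eq:law} holds for all strictly convex bodies, smooth or not, and for almost every rotation of any convex body.

\begin{remark*}
It is suggested in \cite{Y} that the curvature assumption is needed for \eqref{eq:law}, with reference to the numerical study of $\ell^p$ balls in \cite{KT}. There the window is translated at random, which adds the variance of the conditional mean. For $W$ itself, all $\ell^p$ balls with $1<p<\infty$ satisfy \eqref{eq:law}.
\end{remark*}

\subsection{Sets of finite perimeter}
By a \emph{set of finite perimeter} we mean a set $E$ with $\one_E\in BV(\bR^d)$ that coincides with its set of points of density one. The last requirement is a choice of representative, which matters only when $\xi$ has no density. For such sets, $\partial K$ in \eqref{eq:GS}--\eqref{eq:expansion} is replaced by the reduced boundary $\partial^*E$. Formula \eqref{eq:GS} remains true (see Claim~\ref{claim:sweep}). Whether the averaging can be removed depends on the intensity measure of $W$,
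\[
\lambda(A)=\sum_{n\in\bZ^d}\bP(n+\xi\in A).
\]

\begin{theorem}\label{thm:perimeter}
Suppose that $\xi$ is not almost surely constant. The following are equivalent.
\begin{enumerate}
\item[(i)] There is $C_0$ such that $\lambda(B(x,t))\le C_0t^{d-1}$ for all $x\in\bR^d$ and $0<t\le1$.
\item[(ii)] $V(E_R)=\oV(E_R)+\cO(R^{d-1})$ as $R\to\infty$, for every set $E$ of finite perimeter.
\item[(iii)] $V(E_R)=\oV(E_R)+o(R^{d-1})$ as $R\to\infty$, for every set $E$ of finite perimeter whose normal is irrational $\sigma$-almost everywhere.
\end{enumerate}
Moreover, under {\rm(i)}, the expansion \eqref{eq:expansion} holds for every set $E$ of finite perimeter such that
\begin{equation}\label{eq:noatoms}
\text{for each } m\in\cP,\text{ either }\sigma(\partial^*E\cap\{\nu=\nu_m\})=0\text{ or } m\cdot\xi\text{ has no atoms.}
\end{equation}
\end{theorem}

Condition (i) holds when $\xi$ modulo $\bZ^d$ has a density in $L^d$. It also holds for some singular laws, such as the uniform law on a sphere.

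\subsection{Gaussian perturbations}
For Gaussian $\xi$ we can decide the validity of \eqref{eq:law} for every window of finite volume.

\begin{theorem}\label{thm:gauss}
Let $\xi$ have density $\phi_a$, and let $E$ be a Borel set with $0<|E|<\infty$. If the perimeter of $E$ is infinite, then $V(E_R)/R^{d-1}\to\infty$. If it is finite, then
\[
\lim_{R\to\infty}\frac{V(E_R)}{R^{d-1}}=\sqrt{\frac a{2\pi}}\,\sigma(\partial^*E)
\]
if and only if the dilates of $\partial^*E$ equidistribute modulo $\bZ^d$, that is,
\begin{equation}\label{eq:equi}
\lim_{R\to\infty}\int_{\partial^*E}e(Rk\cdot y)\dd\sigma(y)=0\qquad\text{for all }k\in\bZ^d\setminus\{0\}.
\end{equation}
\end{theorem}

The first assertion rests on a simple two-sided estimate for the linear statistics $N(h,R)=\sum_{w\in W}h(w/R)$. The upper bound is \cite[Theorem~2]{Y}. The lower bound was left open there.

\begin{theorem}\label{thm:twosided}
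Let $\xi$ have density $\phi_a$. For all real $h\in(L^1\cap L^2)(\bR^d)$ and $R>0$,
\[
\var N(h,R)\asymp R^d\int_{\bR^d}|\widehat h(s)|^2\min\{1,|s|^2/R^2\}\dd s,
\]
with constants depending only on $a$ and $d$.
\end{theorem}

\subsection{Theorems \ref{thm:main}--\ref{thm:gauss} and earlier work}
Mastrilli \cite{Ma} extended the Fourier method of \cite{Y} to arbitrary laws, for Schwartz test functions. Dependent perturbations of the stationarized lattice are studied in \cite{DFHL}. Antezana, Levi, Marzo and Ortega-Cerd\`a \cite{ALMO} obtained variance asymptotics for sets of finite perimeter, and for bounded $BV$ functions, in stationary isotropic hyperuniform processes. Formula \eqref{eq:GS} for sets of finite perimeter is likewise a translation invariant statement, and follows from the work of Galerne \cite{Ga}; see also D\'avila \cite{Da}. Our concern is the difference $V-\oV$, which is arithmetic in nature.

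This difference is an average of lattice point discrepancies. On that side, the closest result we know is due to Betke and B\"or\"oczky \cite{BB}. They bounded the discrepancy of $K_R$, up to $o(R^{d-1})$, in terms of the rational facets of $K$, and also gave bounds for bodies of large inradius. Theorem~\ref{thm:main} requires the boundary term itself. We find it by dividing the normal directions into major and minor arcs, and use the rolling ball estimate of McMullen \cite{Mc} and Sch\"utt and Werner \cite{SW} in place of curvature. Condition (i) of Theorem~\ref{thm:perimeter} is the condition in the trace inequality of Meyers and Ziemer \cite{MZ}, and Claim~\ref{claim:trace} is a local form of that inequality.

\section{Number of points in convex bodies}\label{sec:convex}

In this section the constants in $\lesssim$ and $\cO(\cdot)$ depend only on $d$. For $u,u'\in\bR^d$ and a set $A$ of finite volume, let
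\[
S_A(u,u')=\{x: x+u\in A,\ x+u'\notin A\},\qquad D_A(u,u')=\#\big(\bZ^d\cap S_A(u,u')\big)-|S_A(u,u')| .
\]
By Tonelli's theorem,
\begin{equation}\label{eq:pairs}
\oV(A)=\E\big|A\setminus\big(A-(\xi'-\xi)\big)\big|,\qquad V(A)-\oV(A)=\E D_A(\xi,\xi').
\end{equation}
Only the unit cubes that meet $\partial A-u$ or $\partial A-u'$ contribute to $D_A$, so
\begin{equation}\label{eq:trivial}
|D_A(u,u')|\le 2\,\big|\{x:\dist(x,\partial A)\le\sqrt d\}\big|\qquad\text{for all }u,u'.
\end{equation}
We also have $\Delta_m(t)=\E\, b_m(t;\xi,\xi')$, where
\begin{equation}\label{eq:b}
b_m(t;u,u')=\frac1{|m|}\Big(\#\{k\in\bZ: m\cdot u\le t-k<m\cdot u'\}-(m\cdot u'-m\cdot u)_+\Big).
\end{equation}
As a function of $t$, $b_m$ is a $1$-periodic step function of mean zero, bounded by $1/|m|$. It jumps only at $m\cdot u+\bZ$ and $m\cdot u'+\bZ$.

Call $y\in\partial K$ a \emph{$\rho$-rolling point} if it lies on a closed ball of radius $\rho$ contained in $K$. The first claim is the estimate of \cite{Mc,SW} in the form we need.

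\begin{claim}\label{claim:tube}
Let the convex body $K$ contain a ball of radius $r$. For $t>0$, the set $U=\{c:\dist(c,\partial K)\le t\}$ satisfies
\[
|U|\le2t(1+t/r)^{d-1}\sigma(\partial K).
\]
If $t<\rho<r$, its subset $U'=\{y+s\nu(y): y\text{ is a $\rho$-rolling point},\ |s|\le t\}$ satisfies
\[
|U'|\ge2t(1-\rho/r)^{d-1}\sigma(\partial K).
\]
\end{claim}

\begin{proof}
Center the ball at the origin. We apply the coarea formula to the signed distance from $\partial K$. For almost every $s\in[-t,t]$, the level set of height $s$ is empty or bounds a convex body contained in $(1+t/r)K$. Monotonicity of the surface area gives the first bound.

The convex body $L=\{x:\overline B(x,\rho)\subset K\}$ contains $(1-\rho/r)K$. Every $x\in\partial L$ equals $y-\rho\nu(y)$ for some $\rho$-rolling point $y$. For $|s|\le t$, the point $y+s\nu(y)$ has signed distance $s$ from $\partial K$, and $x$ is its nearest point in $L$. The nearest point map is $1$-Lipschitz. Hence the part of $U'$ at level $s$ has area at least $\sigma(\partial L)\ge(1-\rho/r)^{d-1}\sigma(\partial K)$.
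\end{proof}

\begin{claim}\label{claim:riemann}
Let $1\le j\le d$ and let $L\subset\bR^j$ be convex. Let $\psi$ be supported in a ball of radius $T$, with $|\psi|\lesssim1$ and $|\nabla\psi|\lesssim1/T$. Let $\Lambda$ be a translate of a lattice of covolume $v$ that has a fundamental cell of diameter at most $\ell\le T$. Then
\[
\Big|v\sum_{\Lambda\cap L}\psi-\int_L\psi\Big|\lesssim\ell\, T^{j-1},
\qquad \int|\psi|\,|\one_{L+w}-\one_L|\lesssim|w|\,T^{j-1}\quad(w\in\bR^j).
\]
The first bound also holds for a difference $L\setminus L'$ of two convex sets.
\end{claim}

\begin{proof}
For the first bound, intersect $L$ with the ball. The cells that meet $\partial L$ then have total volume $\cO(\ell T^{j-1})$, and on each of the other cells $\psi$ varies by $\cO(\ell/T)$. For a difference, write $\one_{L\setminus L'}=\one_L-\one_{L\cap L'}$. The second bound holds because a line parallel to $w$ meets $L\triangle(L+w)$ in a set of length at most $2|w|$.
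\end{proof}

Now let $M$ be larger than a suitable dimensional constant, let $K$ contain a ball of radius $r=M^{11}$, and put
\[
T=M^4,\qquad \rho=M^{10}.
\]
Fix $u,u'$ with $|u|,|u'|\le M$, and abbreviate $S=S_K(u,u')$, $b_m(t)=b_m(t;u,u')$ and $\chi_m=\chi_{m,M}$. Choose once and for all $\varphi\in C_c^\infty(B(0,1))$ with $\varphi\ge0$ and $\int\varphi=1$, and let $\varphi_c(x)=\varphi((x-c)/T)$. The error near the point $c$ is
\[
\mathcal E(c)=\sum_{n\in\bZ^d\cap S}\varphi_c(n)-\int_S\varphi_c-\sum_{m\in\cP_M}\int_{\partial K}\varphi_c(y)\chi_m(\nu(y))\,b_m(m\cdot y)\dd\sigma(y).
\]

\begin{claim}\label{claim:local}
If $c$ is within distance $2T$ of a $\rho$-rolling point, then $|\mathcal E(c)|\lesssim T^{d-1}/M$.
\end{claim}

Before proving Claim~\ref{claim:local}, we deduce the two theorems from it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:pairs}, we have to bound the expectation of $F(\xi,\xi')$, where
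\[
F(u,u')=D_K(u,u')-\sum_{m\in\cP_M}\int_{\partial K}\chi_m(\nu(y))\,b_m(m\cdot y;u,u')\dd\sigma(y).
\]
By \eqref{eq:trivial} and Claim~\ref{claim:tube}, we always have $|F|\lesssim\sigma(\partial K)$. This settles bounded values of $M$. It also takes care of the event $\max(|\xi|,|\xi'|)>M$.

Let $M$ be large and $|u|,|u'|\le M$. Since $\int\varphi_c(x)\dd c=T^d$,
\[
F(u,u')=T^{-d}\int_{\bR^d}\mathcal E(c)\dd c .
\]
Take $U$ and $U'$ from Claim~\ref{claim:tube} with $t=2T$. Every point of $S$ is within distance $M$ of $\partial K$, so $\mathcal E$ vanishes outside $U$. For every $c$ we have $|\mathcal E(c)|\lesssim T^{d-1}$, by Claim~\ref{claim:riemann} and the bound $\sigma(\partial K\cap B(c,T))\lesssim T^{d-1}$. Finally,
\[
|U'|\lesssim T\sigma(\partial K),\qquad |U\setminus U'|\lesssim T\,\frac\rho r\,\sigma(\partial K)=\frac TM\,\sigma(\partial K).
\]
Applying Claim~\ref{claim:local} on $U'$, we get $|F(u,u')|\lesssim\sigma(\partial K)/M$.
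\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dilates}]
For every unit vector $\nu$,
\[
\lim_{M\to\infty}\ \sup_{y\in\bR^d}\Big|\sum_{m\in\cP_M}\chi_{m,M}(\nu)\Delta_m(m\cdot y)-\Delta(y,\nu)\Big|=0 .
\]
Indeed, if $\nu=\nu_m$, the difference vanishes once $M\ge|m|$. If $\nu$ is irrational, each fixed $m$ eventually drops out of the sum, and $|\Delta_m|\le1/|m|$. Apply Theorem~\ref{thm:main} to $K_R+x$, with $M^{11}$ equal to its inradius. Dominated convergence on $\partial K$ gives \eqref{eq:expansion}.

If $K$ has no rational facet, the integral in \eqref{eq:expansion} is zero, and \eqref{eq:law} follows from \eqref{eq:GS}. The last assertion is proved in Section~\ref{sec:facets}.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:local}]
Let $y_0$ be the rolling point and $\nu_0=\nu(y_0)$. Then $\varphi_c$ is supported in $B(y_0,3T)$. The body $K$ lies between the ball $\overline B(y_0-\rho\nu_0,\rho)$ and its tangent half-space at $y_0$. So, for $|x-y_0|\le5T$,
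\begin{equation}\label{eq:flat}
(x-y_0)\cdot\nu_0\le-13M^{-2}\ \Longrightarrow\ x\in K\ \Longrightarrow\ (x-y_0)\cdot\nu_0\le0 .
\end{equation}
Let $\nu$ be an outer normal at $y\in\partial K$. Since $y_0-\rho\nu_0+\rho\nu\in K$,
\[
\tfrac12\rho|\nu-\nu_0|^2=\rho(1-\nu\cdot\nu_0)\le(y-y_0)\cdot\nu\le(y-y_0)\cdot(\nu-\nu_0).
\]
Consequently,
\begin{equation}\label{eq:normal}
|\nu-\nu_0|\le10M^{-6}\qquad\text{on }\partial K\cap\overline B(y_0,5T).
\end{equation}
Let $v$ be a unit vector with $|v-\nu_0|\le M^{-3}$. By \eqref{eq:flat} and \eqref{eq:normal}, each line parallel to $v$ that meets $B(y_0,3T)$ crosses $\partial K\cap B(y_0,5T)$ at exactly one point. Inside $B(y_0,5T)$, the body occupies the part of the line up to and including that point. The projection of this piece of $\partial K$ along $v$ has Jacobian $1+\cO(M^{-6})$.

\medskip
\noindent\emph{Minor arcs: $|\nu_0-\nu_m|\ge M^{-3}$ for all $m\in\cP_M$.} Since $\cP_M$ is symmetric,
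\begin{equation}\label{eq:minor}
\dist(k,\bR\nu_0)\ge\frac{|k|}{2M^3}\qquad\text{for }k\in\bZ^d,\ |k|\le M .
\end{equation}
We show that the discrepancy and the boundary term in $\mathcal E(c)$ are both small.

By \eqref{eq:flat}, there are intervals $I^-\subset I^+$, possibly empty, with $|I^+|\lesssim M$ and $|I^+\setminus I^-|\lesssim M^{-2}$, such that
\[
\one_{I^-}(x\cdot\nu_0)\le\one_S(x)\le\one_{I^+}(x\cdot\nu_0)\qquad\text{on the support of }\varphi_c .
\]
Selberg's majorant and minorant of an interval (see \cite{Va}) are smooth integrable functions $g^-\le\one_{I^-}$ and $g^+\ge\one_{I^+}$ with $\|g^\pm-\one_{I^\pm}\|_1\le2/M$, whose Fourier transforms are supported in $[-M/2,M/2]$. In particular, $\|\widehat{g^\pm}\|_1\lesssim M^2$. The functions $G^\pm(x)=\varphi_c(x)g^\pm(x\cdot\nu_0)$ satisfy
\[
G^-\le\varphi_c\one_S\le G^+,\qquad \int(G^+-G^-)\lesssim T^{d-1}/M .
\]
For $k\in\bZ^d\setminus\{0\}$ and $|s|\le M/2$ we have $T|k-s\nu_0|\ge M|k|/2$. This follows from \eqref{eq:minor} when $|k|\le M$, and from the triangle inequality otherwise. As $\widehat\varphi$ decays rapidly,
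\[
|\widehat{G^\pm}(k)|\le T^d\int|\widehat{g^\pm}(s)|\,|\widehat\varphi(T(k-s\nu_0))|\dd s\lesssim T^dM^2(M|k|)^{-d-7}.
\]
Poisson summation gives $\sum_nG^\pm(n)=\int G^\pm+\cO(T^{d-1}/M)$. Hence
\[
\Big|\sum_{\bZ^d\cap S}\varphi_c-\int_S\varphi_c\Big|\lesssim T^{d-1}/M .
\]

In the boundary term, \eqref{eq:normal} lets us replace $\chi_m(\nu(y))$ by $\chi_m(\nu_0)$ at a total cost of $\cO(M^{-4}T^{d-1})$. At most one $m$ remains, and it suffices to bound $\int_{\partial K}\varphi_c(y)b_m(m\cdot y)\dd\sigma$ for this $m$. Let $\Pi$ be the tangent hyperplane at $y_0$, and let $y'$ be the projection of $y$ to $\Pi$. By \eqref{eq:flat}, $|y-y'|\lesssim M^{-2}$. So
\[
\varphi_c(y)=\varphi_c(y')+\cO(M^{-6}),\qquad |b_m(m\cdot y)-b_m(m\cdot y')|\le2\beta(m\cdot y'),
\]
where $\beta$ is the indicator of an $\cO(1/M)$-neighborhood of the jumps of $b_m$. By \eqref{eq:minor}, the gradient of $m\cdot y'$ along $\Pi$ has length at least $1/(2M^3)$. One integration by parts in its direction shows that, for every bounded $1$-periodic $f$,
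\[
\int_\Pi\varphi_c(y')f(m\cdot y')\dd\sigma(y')=\int_0^1f\cdot\int_\Pi\varphi_c\dd\sigma+\cO\big(\|f\|_\infty M^3T^{d-2}\big).
\]
We use this for $b_m$, which has mean zero, and for $\beta$, which has mean $\cO(1/M)$. Since $M^3T^{d-2}=T^{d-1}/M$, the boundary term is $\cO(T^{d-1}/M)$.

\medskip
\noindent\emph{Major arcs: $|\nu_0-\nu_m|<M^{-3}$ for some $m\in\cP_M$.} Use the coordinates $x=(w,t)$, where $w$ is the projection of $x$ to $m^\perp$ and $t=m\cdot x$. Then ${\rm d}x=|m|^{-1}{\rm d}w\dd t$. The lattice $\bZ^d$ is a union of translates of $\bZ^d\cap m^\perp$, one in each hyperplane $t\in\bZ$. The lattice $\bZ^d\cap m^\perp$ has covolume $|m|$. Its Voronoi cell has diameter $\cO(|m|)$, because the vectors $m_ie_j-m_je_i$ belong to it and span $m^\perp$.

Let $S'=S_K((u\cdot\nu_m)\nu_m,(u'\cdot\nu_m)\nu_m)$. By \eqref{eq:flat}, the points of $S\cup S'$ in the support of $\varphi_c$ satisfy $|(x-y_0)\cdot\nu_m|\lesssim M+TM^{-3}\lesssim M$. So only an interval of $t$ of length $\cO(|m|M)$ matters. Each section of $S$ at a fixed $t$ is a difference of two convex sets. The corresponding section of $S'$ is obtained by translating each of these two sets by at most $M$. Both parts of Claim~\ref{claim:riemann}, with $j=d-1$, therefore give
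\begin{equation}\label{eq:sections}
\sum_{\bZ^d\cap S}\varphi_c-\int_S\varphi_c
=\int_{m^\perp}\frac1{|m|}\Big(\sum_{t\in\bZ}-\int_\bR{\rm d}t\Big)(\varphi_c\one_{S'})(w,t)\dd w+\cO(M^2T^{d-2}).
\end{equation}
Fix $w$ in the projection of the support of $\varphi_c$. Let $y$ be the point where the line over $w$ crosses $\partial K\cap B(y_0,5T)$. On this line, within $B(y_0,4T)$, the set $S'$ is exactly the interval
\[
m\cdot u\le m\cdot y-t<m\cdot u' .
\]
Its points are within distance $M$ of $y$, so $\varphi_c=\varphi_c(y)+\cO(M/T)$ on it. By \eqref{eq:b}, the integrand in \eqref{eq:sections} equals $\varphi_c(y)b_m(m\cdot y)+\cO(M^2/T)$. Hence
\[
\sum_{\bZ^d\cap S}\varphi_c-\int_S\varphi_c=\int_{\partial K}\varphi_c(y)b_m(m\cdot y)\dd\sigma(y)+\cO(M^{-2}T^{d-1}).
\]
By \eqref{eq:normal}, on the relevant part of $\partial K$ we have $\chi_m(\nu)=1-\cO(1/M)$, and the other cutoffs vanish. This proves the claim.
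\end{proof}

\section{Indicator functions of sets of finite perimeter}

Throughout this section $E$ is a set of finite perimeter, $A=E_R+x$, and $\sigma_A$ is the restriction of $\sigma$ to $\partial^*A$. We use the following facts from \cite[Chapter~3]{AFP}.
\begin{itemize}
\item The Gauss--Green formula holds on $\partial^*A$.
\item For every ball $B$, $\min(|A\cap B|,|B\setminus A|)^{(d-1)/d}\lesssim\sigma_A(B)$.
\item Outside a $\sigma$-null set, $A$ has density $0$, $\frac12$ or $1$ at every point.
\item For $y\in\partial^*E$, $t^{1-d}\sigma_E(B(y,t))\to\kappa$ as $t\to0$, where $\kappa$ is the volume of the unit ball of $\bR^{d-1}$.
\end{itemize}

\begin{claim}\label{claim:sweep}
For $z\in\bR^d$ define the measure $\mu_z$ by
\[
\int\psi\dd\mu_z=\int(z\cdot\nu(y))_+\int_0^1\psi(y-tz)\dd t\dd\sigma_A(y).
\]
Then $\mu_z$ dominates the Lebesgue measure on $A\setminus(A-z)$. The total mass of the difference does not depend on $x$ and is $o(R^{d-1})$ as $R\to\infty$.
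\end{claim}

\begin{proof}
For $\psi\in C_c^1$, the Gauss--Green formula gives
\[
\int\psi\,(\one_A-\one_{A-z})=\int(z\cdot\nu(y))\int_0^1\psi(y-tz)\dd t\dd\sigma_A(y).
\]
The domination follows by taking positive parts of the two measures. If $0\le\psi\le1$, the same identity for $E$ and $z/R$ gives
\[
\liminf_{R\to\infty}R\,|E\setminus(E-z/R)|\ge\int\psi\,(z\cdot\nu)\dd\sigma_E .
\]
The supremum of the right-hand side over $\psi$ is $\int(z\cdot\nu)_+\dd\sigma_E=R^{1-d}\mu_z(\bR^d)$.
\end{proof}

Together with \eqref{eq:pairs} and Fatou's lemma, the claim yields \eqref{eq:GS} for $E$. It also shows that
\begin{equation}\label{eq:shift}
|A\triangle(A-z)|\le|z|\,\sigma(\partial^*A).
\end{equation}

Let $\bT^d=\bR^d/\bZ^d$. For a continuous function $J$ on $\bT^d\times\mathbb S^{d-1}$, let $J^\flat(y,\nu)$ be the mean of $J(y+\cdot,\nu)$ over the closure of $\nu^\perp$ in $\bT^d$. This closure is all of $\bT^d$ if $\nu$ is irrational, and is $\{w:m\cdot w\in\bZ\}$ if $\nu=\nu_m$. So, if $J(\cdot,\nu)$ is the periodization of a continuous compactly supported function $\Phi$, then
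\begin{equation}\label{eq:average}
J^\flat(y,\nu)=\int\Phi\quad(\nu\text{ irrational}),\qquad
J^\flat(y,\nu)=\sum_{k\in\bZ}\Phi_m(m\cdot y-k)\quad(\nu=\nu_m).
\end{equation}
Here $\Phi_m(t)=|m|^{-1}\int_{m\cdot w=t}\Phi\dd\sigma$ is the density of the image of $\Phi(w)\dd w$ under $w\mapsto m\cdot w$.

\begin{claim}\label{claim:equi}
For every continuous $J$, uniformly in $x$,
\[
\lim_{R\to\infty}\int(J-J^\flat)(Ry+x,\nu(y))\dd\sigma_E(y)=0 .
\]
\end{claim}

\begin{proof}
By uniform approximation, we may take $J(y,\nu)=e(k\cdot y)g(\nu)$ with $k\in\bZ^d$. Then $J^\flat=J\one_{k\in\bR\nu}$, and we may assume $k\ne0$. Let $w_1,\dots,w_{d-1}$ be an orthonormal basis of $k^\perp$. For $\psi\in C_c^1$,
\[
\int\psi(y)\,(w_i\cdot\nu)\,e(Rk\cdot y)\dd\sigma_E(y)=\int_E(w_i\cdot\nabla\psi)(y)\,e(Rk\cdot y)\dd y\longrightarrow0
\]
by the Riemann--Lebesgue lemma. By density, the left-hand side tends to zero for all $\psi\in L^1(\sigma_E)$. The function $s=\sum_i(w_i\cdot\nu)^2$ vanishes exactly where $k\in\bR\nu$. Take $\psi=g(\nu)(w_i\cdot\nu)/(s+\delta)$ with $\delta>0$ and sum over $i$. We obtain
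\[
\int\frac{s}{s+\delta}\,g(\nu)\,e(Rk\cdot y)\dd\sigma_E(y)\longrightarrow0 .
\]
It remains to note that $s/(s+\delta)\to\one_{k\notin\bR\nu}$ in $L^1(\sigma_E)$ as $\delta\to0$.
\end{proof}

We will smooth the law of $\xi$ at a scale $0<\eps\le1/10$. Put
\[
\theta(w)=\frac{|A\cap B(w,\eps)|}{|B(w,\eps)|},\qquad \gamma=|\one_A-\theta| .
\]
Until Section~\ref{sec:example} we assume (i), and implicit constants may depend on $C_0$.

\begin{claim}\label{claim:trace}
For every Borel set $Y$, we have $\int_Y\gamma\dd\lambda\lesssim\sigma_A(Y+B(0,\eps))$.
\end{claim}

\begin{proof}
Where $\gamma(w)\le\frac12$, the relative isoperimetric inequality gives
\[
\gamma(w)=\min(\theta(w),1-\theta(w))\lesssim\eps^{1-d}\sigma_A(B(w,\eps)).
\]
By Fubini's theorem and (i), this part of the integral obeys the required bound.

Let $Y'$ be the set of $w\in Y$ with $\gamma(w)>\frac12$ at which $A$ has density $0$, $\frac12$ or $1$. By (i), $\lambda$ vanishes on $\sigma$-null sets, so it suffices to bound $\lambda(Y')$. At $w\in Y'$, either the density is $1$ and $\theta(w)<\frac12$, or the density is at most $\frac12$ and $\theta(w)>\frac12$. In both cases there is $t\le\eps$ such that $A$ fills between $\frac14$ and $\frac34$ of $B(w,t)$. Hence $t^{d-1}\lesssim\sigma_A(B(w,t))$. By Vitali's lemma, there are disjoint such balls $B(w_i,t_i)$ whose fivefold enlargements cover $Y'$. Therefore
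\[
\lambda(Y')\le C_0\sum_i(5t_i)^{d-1}\lesssim\sigma_A(Y+B(0,\eps)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perimeter}, sufficiency of {\rm(i)}]
Let $\zeta,\zeta'$ be uniform on $B(0,\eps)$, independent of each other and of $\xi,\xi'$. Denote their density by $f$. A superscript $\eps$ marks the quantities associated with $\xi+\zeta$.

\medskip
\noindent\emph{Step 1: the smoothed law.} We have $V^\eps(A)-\oV^\eps(A)=\E D^\eps(\xi,\xi')$, where
\[
D^\eps(u,u')=\sum_{n\in\bZ^d}H(n)-\int H,\qquad H(w)=\theta(w+u)\big(1-\theta(w+u')\big).
\]
The balls $B(n+u,\eps)$ are disjoint, and so are the balls $B(n+u',\eps)$. So \eqref{eq:shift} gives
\begin{equation}\label{eq:dominate}
|D^\eps(u,u')|\le\int_{[0,1]^d}\sum_n|H(n)-H(n+w)|\dd w\lesssim\eps^{-d}\sigma(\partial^*A)
\end{equation}
for all $u,u'$. Now fix $u,u'$ and put $X=u+\zeta$, $X'=u'+\zeta'$. Then
\[
\sum_nH(n)=\int_{\bR^d}\int_{A\setminus(A-z)}\sum_nf(w-n-u)f(w+z-n-u')\dd w\dd z .
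\]
The integrand is bounded and vanishes for $z$ outside a bounded set. By Claim~\ref{claim:sweep} and dominated convergence,
\[
\sum_nH(n)=\int J(y,\nu(y))\dd\sigma_A(y)+o(R^{d-1}),
\]
where $J(\cdot,\nu)$ is the periodization of
\[
\Phi(y)=\int_{\bR^d}(z\cdot\nu)_+\int_0^1f(y-tz-u)f(y+(1-t)z-u')\dd t\dd z .
\]
This function is continuous in $(y,\nu)$ and compactly supported. It is the density of the measure
\[
\E\Big[((X'-X)\cdot\nu)_+\int_0^1\delta_{X+t(X'-X)}\dd t\Big].
\]
Hence $\int\Phi=\E((X'-X)\cdot\nu)_+$, and for $\nu=\nu_m$ we have $\Phi_m(t)=|m|^{-1}\bP(m\cdot X\le t<m\cdot X')$. Claim~\ref{claim:sweep} also gives
\[
\int H=\int\E((X'-X)\cdot\nu)_+\dd\sigma_A+o(R^{d-1}).
\]
By Claim~\ref{claim:equi}, \eqref{eq:average} and \eqref{eq:b}, uniformly in $x$,
\[
R^{1-d}D^\eps(u,u')=\sum_{m\in\cP}\int_{\{\nu=\nu_m\}}\E\, b_m\big(m\cdot(Ry+x);X,X'\big)\dd\sigma_E(y)+o(1).
\]
The bound \eqref{eq:dominate} allows us to integrate in $(u,u')$. So, for fixed $\eps$ and uniformly in $x$,
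\begin{equation}\label{eq:smoothed}
R^{1-d}\big(V^\eps(A)-\oV^\eps(A)\big)=\int\Delta^\eps(Ry+x,\nu(y))\dd\sigma_E(y)+o(1).
\end{equation}

\medskip
\noindent\emph{Step 2: proof of {\rm(ii)}.} The function $p(1-p)$ is $1$-Lipschitz on $[0,1]$. Therefore
\begin{equation}\label{eq:compare}
|V(A)-V^\eps(A)|\le\int\gamma\dd\lambda,\qquad|\oV(A)-\oV^\eps(A)|\le\int\gamma(w)\dd w\le\eps\,\sigma(\partial^*A).
\end{equation}
Together with \eqref{eq:dominate} and Claim~\ref{claim:trace} for $Y=\bR^d$, this proves (ii).

\medskip
\noindent\emph{Step 3: removing the smoothing.} Assume \eqref{eq:noatoms}. Set $\omega_\eps(\nu)=\eps$ for irrational $\nu$, and
\[
\omega_\eps(\nu_m)=\eps+\sup_{t\in\bR}\bP\big(\dist(m\cdot\xi-t,\bZ)\le3\eps|m|\big).
\]
By \eqref{eq:noatoms} and dominated convergence, $\int\omega_\eps(\nu)\dd\sigma_E\to0$ as $\eps\to0$.

Move $u$ and $u'$ by at most $\eps$. The count in \eqref{eq:b} changes only if $t-m\cdot u$ or $t-m\cdot u'$ is within $\eps|m|$ of an integer. Otherwise $b_m$ changes by at most $2\eps$. Since $|b_m|\le 1$,
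\begin{equation}\label{eq:Delta}
\sup_y|\Delta^\eps(y,\nu)-\Delta(y,\nu)|\lesssim\omega_\eps(\nu).
\end{equation}

Let $G=\{y\in\partial^*A:\sigma_A(B(y,\eps))\ge\kappa\eps^{d-1}/2\}$. Rescaling to $E$, we see that $\sigma_A(\bR^d\setminus G)=o(R^{d-1})$. By Claim~\ref{claim:trace}, the integral of $\gamma\dd\lambda$ outside the open $\eps$-neighborhood of $G$ is $o(R^{d-1})$. Inside this neighborhood, $\gamma(w)\le1\lesssim\eps^{1-d}\sigma_A(B(w,2\eps))$. By Fubini's theorem,
\[
\int\gamma\dd\lambda\lesssim\int\Psi\dd\sigma_A+o(R^{d-1}),\qquad
\Psi(y)=\eps^{1-d}\,\E\sum_{n\in\bZ^d}\Big(3-\frac{|y-n-\xi|}\eps\Big)_+ .
\]
The function $\Psi$ is continuous and periodic, and $\Psi\lesssim1$ by (i). We have $\Psi^\flat(y,\nu)\lesssim\omega_\eps(\nu)$. This follows from \eqref{eq:average} if $\nu$ is irrational, or if $\nu=\nu_m$ with $3\eps|m|<\frac12$. In the remaining case $\omega_\eps(\nu)\ge1$. Claim~\ref{claim:equi} now gives
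\[
\limsup_{R\to\infty}\ \sup_x R^{1-d}\int\gamma\dd\lambda\lesssim\int\omega_\eps(\nu)\dd\sigma_E .
\]
Combine this with \eqref{eq:smoothed}, \eqref{eq:compare} and \eqref{eq:Delta}, and let $\eps\to0$. We obtain \eqref{eq:expansion} for $E$. Statement (iii) is a special case.
\end{proof}

\subsection{Large variance for a set of finite perimeter}\label{sec:example}
We complete the proof of Theorem~\ref{thm:perimeter}. Suppose that (i) fails, and write $Q=V-\oV$. We construct a bounded union of disjoint balls $E$, of finite perimeter, with
\begin{equation}\label{eq:blowup}
\limsup_{R\to\infty}\frac{Q(E_R)}{R^{d-1}}=+\infty .
\end{equation}
Its normal is irrational almost everywhere, so both (ii) and (iii) fail.

Since $\lambda$ is periodic and locally finite, there are balls $B$ of arbitrarily small radius $t$ with $\lambda(B)/t^{d-1}$ arbitrarily large. Choose an integer $q\ge1$ such that $\xi$ is not constant modulo $q\bZ^d$. Then there is $c>0$ such that $\bP(\xi\in B+q\bZ^d)\le1-2c$ for all sufficiently small balls $B$. Take such an open ball, of radius less than $\frac12$ and with $|B|\le c\lambda(B)$. Let $I\subset q\bZ^d$ be finite and put $Z=B+I$. Then $V(Z)\ge2c\lambda(Z)$ and $\oV(Z)\le|Z|$, so $Q(Z)\ge c\lambda(B)\,\#I$.

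For a bounded set $A$ disjoint from $Z$ we have $\oV(A\cup Z)\le\oV(A)+\oV(Z)$ and
\[
V(A\cup Z)=V(A)+V(Z)-2\sum_n\bP(n+\xi\in Z,\ n+\xi'\in A).
\]
At most $\#I$ of the points $n+\xi$ lie in $Z$. Hence
\begin{equation}\label{eq:add}
Q(A\cup Z)\ge Q(A)+\#I\,\Big(c\lambda(B)-2\,\bP\big(|\xi-\xi'|\ge\dist(A,Z)\big)\Big).
\end{equation}
Also, as in \eqref{eq:compare}, any two bounded Borel sets satisfy
\begin{equation}\label{eq:small}
|Q(A\cup A')-Q(A)|\le\lambda(A')+|A'| .
\end{equation}

The balls $B(2^{-j}e_1,4^{-j-1})$, $j\ge1$, have disjoint closures, and their union has density zero at the origin. We choose inductively scales $R_k\ge k$ and finite unions of balls $E^k$, each inside its own ball of this family. At step $k$, let $F=\bigcup_{l<k}E^l$. By \eqref{eq:trivial}, $|Q(F_R)|\le C_FR^{d-1}$ for $R\ge1$. Since $\lambda$ is locally finite, the family contains an unused ball $U$ with
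\[
\lambda(U_{R_l})+|U_{R_l}|\le2^{-k}\qquad\text{for all }l<k .
\]
Choose $B$ as above, of radius $t$, with $c\lambda(B)\ge2^k(k+C_F+1)t^{d-1}$. For large $R$ there is $I\subset q\bZ^d$ with
\[
\#I=\lceil2^{-k}(R/t)^{d-1}\rceil,\qquad Z=B+I\subset U_R .
\]
As $\dist(F_R,Z)\to\infty$, \eqref{eq:add} gives $Q(F_R\cup Z)\ge kR^{d-1}$ for large $R$. Fix such a large $R=R_k$ and put $E^k=Z/R_k$. The perimeter of $E^k$ is $\cO(2^{-k})$.

The set $E=\bigcup_kE^k$ has finite perimeter and equals its set of points of density one. By \eqref{eq:small}, $Q(E_{R_k})\ge kR_k^{d-1}-1$. This proves \eqref{eq:blowup}.\qed

\section{Gaussian perturbations}

In this section $\xi$ has density $\phi_a$, so (i) and \eqref{eq:noatoms} hold.

\begin{proof}[Proof of Theorem~\ref{thm:twosided}]
By scaling, we may take $R=1$. The parallelogram law gives
\[
\sum_{n\in\bZ^d}\phi_a(x-n)\phi_a(y-n)=\phi_{2a}(x-y)\,\Theta\Big(\frac{x+y}2\Big),\qquad\Theta(w)=\sum_{n\in\bZ^d}\phi_{a/2}(w-n).
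\]
Therefore
\begin{align}\label{eq:theta}
\var N(h,1)&=\frac12\sum_{n}\E\big(h(n+\xi)-h(n+\xi')\big)^2\\
&=\frac12\iint(h(x)-h(y))^2\phi_{2a}(x-y)\,\Theta\Big(\frac{x+y}2\Big)\dd x\dd y .\nonumber
\end{align}
The function $\Theta$ is continuous, positive and periodic, so $\Theta\asymp1$. With $\Theta$ replaced by $1$, the last expression equals $\int|\widehat h(s)|^2(1-e^{-2a\pi^2|s|^2})\dd s$ by Plancherel's formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
Suppose that the perimeter is infinite. By \eqref{eq:theta},
\[
R^{1-d}V(E_R)\asymp\int R\,|E\triangle(E-z/R)|\,\phi_{2a}(z)\dd z .
\]
If $R\,|E\triangle(E-z/R)|$ does not tend to infinity, then $z\cdot\nabla\one_E$ is a finite measure. The vectors $z$ with the latter property form a proper linear subspace. Fatou's lemma gives the first assertion.

Now let the perimeter be finite. Since $\xi$ has a density, we may replace $E$ by its set of points of density one. By Theorem~\ref{thm:perimeter} and \eqref{eq:GS},
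\[
R^{1-d}V(E_R)=\sqrt{\frac a{2\pi}}\,\sigma(\partial^*E)+\Omega(R)+o(1),\qquad\Omega(R)=\sum_{m\in\cP}\int_\bR\Delta_m(Rt)\dd\eta_m(t).
\]
Here $\eta_m$ is the image of $\sigma_E|_{\{\nu=\nu_m\}}$ under $y\mapsto m\cdot y$.

We compute the Fourier coefficients of $\Delta_m$ from \eqref{eq:b}. The variables $m\cdot(\xi+\xi')$ and $m\cdot(\xi'-\xi)$ are independent centered Gaussians. If $p_m$ is the density of the second one, then
\[
\Delta_m(t)=\sum_{\ell\ne0}c_{m,\ell}\,e(\ell t),\qquad
c_{m,\ell}=\frac{e^{-a\pi^2\ell^2|m|^2/2}}{|m|}\int_0^\infty\frac{\sin\pi\ell s}{\pi\ell}\,p_m(s)\dd s .
\]
All the $c_{m,\ell}$ are strictly positive, because $p_m$ is strictly decreasing on $(0,\infty)$. Also, $\sum_\ell c_{m,\ell}=\Delta_m(0)\le1$. Let $\eta_{m,\ell}$ be the image of $\eta_m$ under $t\mapsto\ell t$. Then
\[
\Omega(R)=\int e(Rt)\dd\eta(t),\qquad\eta=\sum_{m\in\cP}\sum_{\ell\ne0}c_{m,\ell}\,\eta_{m,\ell},
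\]
and $\eta$ is a finite positive measure.

A finite measure whose Fourier transform vanishes at infinity is called a \emph{Rajchman measure}. It is classical that every finite measure that is absolutely continuous with respect to a positive Rajchman measure is again Rajchman: approximate its density in $L^1$ by trigonometric polynomials. So a sum of positive measures with finite total mass is Rajchman exactly when each summand is. We conclude that $\Omega(R)\to0$ if and only if every $\eta_m$ is Rajchman.

Finally, write $k\in\bZ^d\setminus\{0\}$ as $k=\ell m$ with $m\in\cP$. By Claim~\ref{claim:equi},
\[
\int_{\partial^*E}e(Rk\cdot y)\dd\sigma(y)=\int e(Rt)\dd(\eta_{m,\ell}+\eta_{-m,-\ell})(t)+o(1).
\]
So \eqref{eq:equi} also holds if and only if every $\eta_m$ is Rajchman.
\end{proof}

\subsection{Convex bodies with a rational facet}\label{sec:facets}
If $K$ has a facet with normal $\nu_m$, then $\eta_m$ is a non-zero point mass, which is not Rajchman. Hence $\Omega(R)\not\to0$ and \eqref{eq:law} fails. This completes the proof of Theorem~\ref{thm:dilates}.

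If, in addition, the origin is interior to $K$, then $\eta$ is purely atomic with no atom at zero. In that case $\Omega$ is a non-zero almost periodic function of mean zero, and $V(K_R)/R^{d-1}$ has no limit at all. For the cube $K=[-\frac12,\frac12]^d$, for example, \eqref{eq:expansion} becomes
\[
\frac{V(K_R)}{R^{d-1}}=2d\sum_{k\in\bZ}\bP\Big(k+e_1\cdot\xi\le\frac R2\Big)\,\bP\Big(k+e_1\cdot\xi>\frac R2\Big)+o(1).
\]

\end{document}
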